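\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A short proof of well-posedness for the Dean--Kawasaki equation]{A short proof of well-posedness for the Dean--Kawasaki and Dawson--Watanabe equations with correlated noise}
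\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fehrman and Gess on existence, uniqueness, and pathwise $L^1$-contraction for the generalized Dean--Kawasaki equation with correlated noise, and of its non-conservative extension. The proof uses neither doubling of variables nor stochastic compactness. One estimate for logarithmic truncations of two solutions gives both the contraction and the convergence of approximate solutions on the original probability space. The approximate solutions exist because their equation is monotone in $H^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the well-posedness results of Fehrman and Gess \cite{FG} for nonnegative solutions of
\begin{equation}\label{gen}
\dd\rho=\Delta\Phi(\rho)\dd t-\nabla\cdot\big(\sigma(\rho)\circ\dd\xi^F+\nu(\rho)\dd t\big)+\phi(\rho)\dd\xi^G+\lambda(\rho)\dd t\quad\text{in }\TT^d\times(0,T),
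\end{equation}
where $\xi^F$ and $\xi^G$ are Brownian in time and correlated in space. The principal case is the conservative equation
\begin{equation}\label{cons}
\dd\rho=\Delta\Phi(\rho)\dd t-\nabla\cdot\big(\sigma(\rho)\circ\dd\xi^F+\nu(\rho)\dd t\big).
\end{equation}
For $\Phi(\rho)=\rho$, $\sigma(\rho)=\sqrt\rho$, and $\nu=0$ this is the equation of Dean \cite{Dean} and Kawasaki \cite{Kaw} with correlated noise. Its It\^o correction contains $\nabla\log\rho$, so solutions are understood in the renormalized sense introduced in \cite{FG} and recalled in Definition~\ref{def_sol}.

In \cite{FG}, uniqueness is proved by doubling the space and velocity variables in a kinetic equation. Existence is proved through fractional regularity in space and time, tightness for a specially constructed metric, the Skorokhod representation, an identification of the limiting martingales, a separate argument for continuity in time, and the Gy\"ongy--Krylov lemma. None of these steps is needed below. We prove the following two statements, which contain \cite[Theorems~1.1 and 1.2]{FG}.

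\begin{thm}[Theorems~\ref{thm_unique} and \ref{thm_exist}]\label{main1}
Under Assumptions~\ref{a_noise} and \ref{a_coef}, any two stochastic kinetic solutions of \eqref{cons} satisfy, almost surely,
\begin{equation}\label{contraction}
\sup_{t\in[0,T]}\norm{\rho^1_t-\rho^2_t}_{L^1(\TT^d)}\le\norm{\rho^1_0-\rho^2_0}_{L^1(\TT^d)}.
\end{equation}
Suppose also that Assumption~\ref{a_data} holds; it covers $L^p$-data, data of finite entropy, and $L^1$-data. Then there is a unique stochastic kinetic solution on the given probability space, and it satisfies the a priori estimates listed in Theorem~\ref{thm_exist}.
\end{thm}

\begin{thm}[Theorems~\ref{thm_gen_unique} and \ref{thm_gen_exist}]\label{main2}
Under Assumptions~\ref{a_noise}, \ref{a_coef}, and \ref{a_gen}, there is $c\in(0,\infty)$ such that any two stochastic kinetic solutions of \eqref{gen} satisfy, with $y_0=\E\norm{\rho_0^1-\rho_0^2}_{L^1(\TT^d)}$,
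\begin{equation}\label{gen_stab}
\E\norm{\rho^1_t-\rho^2_t}_{L^1(\TT^d)}\le e^{ct}y_0
\quad\text{and}\quad
\E\sup_{t\in[0,T]}\norm{\rho^1_t-\rho^2_t}_{L^1(\TT^d)}\le ce^{cT}\big(y_0^{1/2}+y_0\big).
\end{equation}
If Assumptions~\ref{a_data} and \ref{a_gen_data} also hold, there is a unique stochastic kinetic solution, and it satisfies the a priori estimates listed in Theorem~\ref{thm_gen_exist}.
\end{thm}

\subsection{Elements of the proof}
The proof rests on three observations.

First, let $S$ be a truncation of the identity that is constant near zero and near infinity. Then $u=S(\rho)$ is an $H^1$-solution of a uniformly parabolic equation with a small measure as its source. If $S'$ vanishes linearly at the ends of its support, the coefficients of this equation are $\frac12$-H\"older functions of $u$. This is just the regularity needed to apply It\^o's formula directly to $|S(\rho^1)-S(\rho^2)|$. The measure enters only through its total variation.

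Second, we spread $S''$ over many scales by making $S'$ piecewise linear in $\log\rho$. The truncation errors are then small uniformly over all solutions that obey the natural a priori bounds. Moreover, the equation for $S(\rho)$ sees the coefficients only on a compact subset of $(0,\infty)$, where they need no regularization. The estimate that proves \eqref{contraction} therefore also shows that the approximate solutions are Cauchy in $L^1(\Omega;C([0,T];L^1(\TT^d)))$.

Third, the regularized equation is strongly monotone in $H^{-1}$. The It\^o correction dominates the noise because
\begin{equation}\label{CS}
(\sigma(r)-\sigma(r'))^2\le(r-r')\int_{r'}^r(\sigma')^2 .
\end{equation}
As a result, its Galerkin approximations also form a Cauchy sequence.

\subsection{Comments on the results and assumptions}
We refer to statements of \cite{FG} by their numbers in the arXiv version. Our hypotheses are implied by those of \cite[Theorems~1.1 and 1.2]{FG}, and we allow random initial data. Parts (iv) and (vii) of \cite[Assumption~5.2]{FG} and part (vi) of \cite[Assumption~4.1]{FG} are not used. Two of the auxiliary estimates of \cite{FG} are stated here in a corrected form; see Remarks~\ref{rem_band} and \ref{rem_mass}.

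The results include the Dean--Kawasaki equation with $L^1$-data and noise of spatially constant variance, the case $\Phi(\rho)=\rho^m$, $\sigma=\Phi^{1/2}$ with $m>1$ and $L^p$-data, and the nonlinear Dawson--Watanabe equation $\dd\rho=\Delta\rho^2\dd t+\sqrt\rho\dd\xi^G$.

No result of \cite{FG} is used. We rely on finite-dimensional stochastic calculus, basic facts about Sobolev spaces, and the classical continuity theorem for variational solutions, which is stated where it is needed.

\subsection{Overview of the literature}
Several ideas are taken from \cite{FG}: the notion of solution, truncation at both zero and infinity, the control of the kinetic measure near zero by conservation of mass, the splitting of the noise in \eqref{gamma}, and the form of the a priori estimates. The theory has since been extended to the whole space \cite{FG2}, to bounded domains \cite{Pop}, to non-stationary noise \cite{Feh}, and to obstacle problems \cite{LZ}. To our knowledge, these works all retain the kinetic uniqueness argument. In the setting of \cite{Feh}, an $H^{-1}$-estimate gives the integrability of $\log\rho$ and simplifies the proof of tightness.

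Comparing truncations of two solutions is the usual method for renormalized solutions; see Blanchard and Murat \cite{BM} and, for stochastic equations, Sapountzoglou and Zimmermann \cite{SZ}. Hofmanov\'a and Zhang \cite{HZ} treat nondegenerate quasilinear equations directly, without a kinetic formulation or stochastic compactness. The use of the exponent $\frac12$ and our approximation of the absolute value go back to Yamada and Watanabe \cite{YW}. Dareiotis, Gerencs\'er, and Gess \cite{DGG} and Dareiotis and Gess \cite{DG} construct entropy solutions as $L^1$-limits of Cauchy sequences, using doubling of variables and more regular noise coefficients. The monotonicity method is classical \cite{KR,LR}. Djurdjevac, Kremp, and Perkowski \cite{DKP} apply it in $H^{-1}$ to a regularized Dean--Kawasaki equation with It\^o noise, and they anticipate that their transformation also applies to Stratonovich noise.

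\subsection{Organization of the paper}
Section~\ref{sec_ass} lists the assumptions, and Section~\ref{sec_kin} defines solutions and derives the equation for their truncations. Theorem~\ref{main1} is proved in Sections~\ref{sec_unique} and \ref{sec_exist}, and Theorem~\ref{main2} in Section~\ref{sec_gen}.

\section{The noise and the coefficients}\label{sec_ass}

Let $\TT^d=\R^d/\mathbb Z^d$, $T\in(0,\infty)$, and $Q=\TT^d\times[0,T]$. We write $\int$ and $\iint$ for integrals over $\TT^d$ and $Q$, $\norm{\cdot}_r$ for the norm of $L^r(\TT^d)$, and $\sup_t$ for the supremum over $[0,T]$. Constants $c$ depend only on the dimension, the noise, and the coefficients, including the exponents $m$ and $p$ below. Constants $C$ may also depend on $T$. Any further dependence is indicated.

\begin{assumption}\label{a_noise}
The probability space carries a complete, right-continuous filtration $(\F_t)$ and independent $d$-dimensional $(\F_t)$-Brownian motions $B^k$. The noise is $\xi^F=\sum_kf_kB^k$ with $f_k\in C^1(\TT^d)$. The sums
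\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2
\]
are continuous, and $\nabla\cdot F_2$ is bounded. Initial data are nonnegative, $\F_0$-measurable elements of $L^1(\Omega;L^1(\TT^d))$.
\end{assumption}

By Dini's theorem these series converge uniformly, so $\nabla F_1=2F_2$. The inequalities of Minkowski and of Burkholder--Davis--Gundy give, for predictable $y$,
\begin{equation}\label{BDG}
\E\sup_t\Big|\sum_k\int_0^t\!\!\int y\,\nabla f_k\cdot\dd B^k\Big|\le c\,\E\Big(\int_0^T\norm{y}_1^2\Big)^{1/2}.
\end{equation}
The same bound holds for the integrands $yf_k$ with $y$ vector-valued.

\begin{assumption}\label{a_coef}
The functions $\Phi,\sigma$ and the vector field $\nu$ are continuous on $[0,\infty)$. With $\bs(\xi)=\max_{[0,\xi]}|\sigma|$, the following hold.
\begin{enumerate}[(i)]
\item On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{\rm loc}$, $\nu\in C^1$, and $\Phi'>0$. Also $\Phi(0)=0$.
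\item $\sigma^2(\xi)\le c\xi$ on $[0,1]$, and $\bs^2\le c(1+\xi+\sigma^2)$ on $[0,\infty)$.
\item Either $\nabla\cdot F_2=0$, or $(\sigma\sigma')(\xi)\to0$ as $\xi\to0$.
\end{enumerate}
\end{assumption}

The next assumption is needed only for existence.

\begin{assumption}\label{a_data}
One of the following three conditions holds.
\begin{enumerate}
\item[(P)] There are $p\ge2$ and $m\ge1$ such that, with $\Theta(\xi)=\int_0^\xi r^{(p-2)/2}\Phi'(r)^{1/2}\dd r$ and $\ell=m+p-1$,
\[
\Phi\le c(1+\xi^m),\qquad|\nu|+\xi^{p-2}\sigma^2\le c(1+\xi+\Theta^2),\qquad\E\big[\norm{\rho_0}_p^p+\norm{\rho_0}_1^\ell\big]<\infty.
\]
Moreover, either $\nabla\cdot F_2=0$ or $|\int_0^\xi r^{p-2}\sigma\sigma'\dd r|\le c(1+\xi+\Theta^2)$.
\item[(E)] We have $\nabla\cdot F_2=0$ and $\log\Phi\in L^1_{\rm loc}([0,\infty))$, and for some $m\ge1$,
\begin{gather*}
\Phi\le c(1+\xi^m),\qquad\sigma^2\le c\Phi,\qquad|\nu|+\Phi'\le c(1+\xi+\Phi),\\
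\E\Big[\norm{\rho_0}_1^m+\int\rho_0\log\rho_0\Big]<\infty.
\end{gather*}
In this case we set $\Theta=\Phi^{1/2}$, $\ell=m$, and $\Psi_\Phi(\xi)=\int_0^\xi\log\Phi$.
\item[(L)] We have $\sigma^2+|\nu|\le c(1+\xi)$. In this case we set $\ell=1$.
\end{enumerate}
\end{assumption}

With $a(x,\xi)=\Phi'(\xi)+\frac12F_1(x)\sigma'(\xi)^2$, the It\^o form of \eqref{cons} is
\begin{equation}\label{ito}
\dd\rho=\nabla\cdot\Big(a(x,\rho)\nabla\rho+\tfrac12(\sigma\sigma')(\rho)F_2-\nu(\rho)\Big)\dd t-\sum_k\nabla(\sigma(\rho)f_k)\cdot\dd B^k .
\end{equation}

\section{The kinetic formulation and its truncations}\label{sec_kin}

We recall the notion of solution from \cite[Definitions~3.1 and 3.4]{FG}, derive the equation for a truncated solution, and prove the version of It\^o's formula that applies to it.

\begin{definition}
A \emph{kinetic measure} is a random nonnegative Radon measure $q$ on $\TT^d\times(0,\infty)\times[0,T]$ such that
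\[
q_t(\theta)=\int_{\TT^d\times(0,\infty)\times[0,t]}\theta(x,\xi)\dd q
\]
is predictable for every $\theta\in C_c^\infty(\TT^d\times(0,\infty))$.
\end{definition}

\begin{definition}\label{def_sol}
A \emph{stochastic kinetic solution} of \eqref{cons} is a nonnegative, continuous, adapted $L^1(\TT^d)$-valued process $\rho\in L^1(\Omega\times Q)$, starting from $\rho_0$, for which there is a kinetic measure $q$ such that the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $\norm{\rho_t}_1=\norm{\rho_0}_1$ for all $t$.
\item $\sigma(\rho)\in L^2(\Omega\times Q)$ and $\nu(\rho)\in L^1(\Omega\times Q)$.
\item $(\rho\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,T];H^1(\TT^d))$ for every $K\in\N$.
\item Almost surely, $\delta_0(\xi-\rho)\Phi'(\xi)|\nabla\rho|^2\le q$.
\item $\E q_T(\one_{[M,M+1]})\to0$ as $M\to\infty$.
\item For every $\psi\in C_c^\infty(\TT^d\times(0,\infty))$ and $\Psi(x,\xi)=\int_0^\xi\psi(x,r)\dd r$, almost surely for all $t$,
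\begin{align}\label{kin}
\int\Psi(x,\rho)\Big|_0^t+q_t(\partial_\xi\psi)
&=-\int_0^t\!\!\int\Big(a(x,\rho)\nabla\rho+\tfrac12(\sigma\sigma')(\rho)F_2\Big)\cdot\nabla_x\psi\\
&\quad+\frac12\int_0^t\!\!\int\Big((\sigma\sigma')(\rho)F_2\cdot\nabla\rho+F_3\sigma^2(\rho)\Big)\partial_\xi\psi\notag\\
&\quad-\int_0^t\!\!\int\psi\,\nu'(\rho)\cdot\nabla\rho-\sum_k\int_0^t\!\!\int\psi\,\nabla(\sigma(\rho)f_k)\cdot\dd B^k.\notag
\end{align}
On the right, $\psi$ and its partial derivatives are evaluated at $(x,\rho)$.
\end{enumerate}
\end{definition}

In \cite{FG} the first term of \eqref{kin} is written as the integral of $\psi$ against $\one_{\{0<\xi<\rho\}}$.

Call $H\in C^1([0,\infty))$ \emph{admissible} if $H'$ is piecewise $C^1$, and let $H''$ denote the right derivative of $H'$. If $H''\sigma$ has compact support in $(0,\infty)$, we set
\[
R_H(\xi)=\int_0^\xi H''\sigma,\qquad P_H(\xi)=\int_0^\xi H''\sigma\sigma',\qquad\Gamma_H(x,\xi)=\tfrac12F_3H''\sigma^2-\tfrac12P_H\nabla\cdot F_2.
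\]

\begin{lem}\label{lem_trunc}
Let $S$ be admissible, with $h=S'$ compactly supported in $(0,\infty)$. Let $(\rho,q)$ satisfy \emph{(iii)}, and \eqref{kin} for all $\psi$ supported in $\xi$ in a neighborhood of $\operatorname{supp}h$. Then $u=S(\rho)$ satisfies, in the sense of distributions in $x$,
\begin{equation}\label{trunc}
\dd u=\nabla\cdot\big(a(x,\rho)\nabla u+b(x,\rho)\big)\dd t+\Gamma_S(x,\rho)\dd t-\dd\mu-\sum_k\gamma_k\cdot\dd B^k.
\end{equation}
Here $\mu$ is the projection of the signed measure $S''(\xi)q$ onto $Q$,
\[
b(x,\xi)=\tfrac12(h\sigma\sigma'+P_S)(\xi)F_2(x)-\int_0^\xi h\nu',
\]
and, with $\Sigma(\xi)=\int_0^\xi h\sigma'$,
\begin{equation}\label{gamma}
\gamma_k=f_k\sigma'(\rho)\nabla u+(h\sigma)(\rho)\nabla f_k=\nabla\big(f_k\Sigma(\rho)\big)+R_S(\rho)\nabla f_k.
\end{equation}
In particular, the following identity holds for $H=S$:
\begin{equation}\label{balance}
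\int H(\rho)\Big|_0^t+q_t(H'')=\int_0^t\!\!\int\Gamma_H(x,\rho)-\sum_k\int_0^t\!\!\int R_H(\rho)\nabla f_k\cdot\dd B^k.
\end{equation}
\end{lem}

\begin{proof}
Mollifying $h$ from the right gives smooth functions that converge to $h$ uniformly, and whose derivatives converge to $h'$ boundedly at every point. Hence \eqref{kin} holds for $\psi=\varphi(x)h(\xi)$ with $\varphi\in C^\infty(\TT^d)$. This is \eqref{trunc}, because $h(\rho)\nabla\rho=\nabla u$, $h\sigma=\Sigma+R_S$, and
\[
(h'\sigma\sigma')(\rho)F_2\cdot\nabla\rho=\nabla\cdot\big(P_S(\rho)F_2\big)-P_S(\rho)\nabla\cdot F_2.
\]
The choice $\varphi=1$ gives \eqref{balance}.
\end{proof}

\begin{lem}\label{lem_ito}
Let $u\in L^2(\Omega\times[0,T];H^1(\TT^d))$ be a continuous, adapted $L^1(\TT^d)$-valued process with
\[
\dd u=(\nabla\cdot J+\Gamma)\dd t+\dd\mu+\sum_j\gamma_j\dd\beta^j.
\]
Here the $\beta^j$ are independent Brownian motions, $\mu$ is a random finite signed measure on $Q$, and $J\in L^2(\Omega\times Q)$, $\Gamma\in L^1(\Omega\times Q)$, $\gamma\in L^2(\Omega\times Q;\ell^2)$ are predictable. Let $\eta\in C^2(\TT^d\times\R)$, write $\eta'=\partial_\xi\eta$, and assume that $\eta'$, $\eta''$, and $\nabla_x\eta'$ are bounded. Then, almost surely for all $t$,
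\begin{align*}
\int\eta(x,u)\Big|_0^t&=\int_0^t\!\!\int\Big(\tfrac12\eta''(x,u)|\gamma|^2-J\cdot\nabla[\eta'(x,u)]+\eta'(x,u)\Gamma\Big)\\
&\quad+\sum_j\int_0^t\!\!\int\eta'(x,u)\gamma_j\dd\beta^j+e_t,\qquad\text{where }|e_t|\le\norm{\eta'}_\infty|\mu|(Q).
\end{align*}
\end{lem}

\begin{proof}
Let a superscript $N$ denote convolution in $x$ with the $N$-th Fej\'er kernel. By the equation, each Fourier coefficient of $\mu(\cdot\times[0,t])$ is continuous and adapted. So $u^N$ is a finite-dimensional continuous semimartingale, and It\^o's formula applies to $\int\eta(x,u^N)$. The kernel is a probability density, so the term containing $\mu$ is at most $\norm{\eta'}_\infty|\mu|(Q)$ in absolute value.

As $N\to\infty$, the functions $u^N,J^N,\Gamma^N,\gamma^N$ converge in the spaces above, and $u^N\to u$ in $C([0,T];L^1)$ almost surely. The functions $\eta'$, $\eta''$, and $\nabla_x\eta'$ evaluated at $(x,u^N)$ converge boundedly in measure. Thus every other term converges in probability, uniformly in $t$.
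\end{proof}

\section{Uniqueness of stochastic kinetic solutions}\label{sec_unique}

Assumptions~\ref{a_noise} and \ref{a_coef} are in force from now on. Definition~\ref{def_cut} introduces the truncation, and Lemma~\ref{lem_err} bounds the errors that it creates. Proposition~\ref{prop_stab} is the main estimate of the paper.

\begin{definition}\label{def_cut}
For $L\ge1$ let $I_L=[e^{-2L},e^{2L}]$ and
\[
h_L(\xi)=1\wedge\Big(2-\frac{|\log\xi|}{L}\Big)_+,\qquad S_L(\xi)=1+\int_1^\xi h_L,\qquad H_L(\xi)=|\xi-S_L(\xi)|.
\]
A pair $(\rho,q)$ is a \emph{solution at level $L$} if $\rho$ is a nonnegative, continuous, adapted $L^1(\TT^d)$-valued process satisfying Definition~\ref{def_sol}(iii), $q$ is a kinetic measure, and \eqref{trunc} holds for $S=S_L$. For such a pair we set
\[
\cD_L(\rho)=\E\Big[\sup_t\int H_L(\rho_t)+q_T(H_L'')\Big],\qquad\cN(\rho)=\E\Big[1+\sup_t\norm{\rho_t}_1+\iint\bs^2(\rho)\Big].
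\]
\end{definition}

The function $S_L$ is nonnegative and $1$-Lipschitz, and it equals the identity on $[e^{-L},e^L]$. The function $H_L$ is convex and admissible, with
\begin{equation}\label{HL}
H_L''=|S_L''|=\frac1{L\xi}\Big(\one_{[e^{-2L},e^{-L})}+\one_{[e^L,e^{2L})}\Big),\qquad0\le H_L(\xi)\le e^{-L}+(\xi-e^L)_+ .
\end{equation}
On $I_L$, the function $h_L$ is bounded below by a positive multiple of the distance to $\partial I_L$. Integrating over the middle third of the interval between $r$ and $r'$, we obtain
\begin{equation}\label{holder}
|r-r'|^2\le C_L|S_L(r)-S_L(r')|\qquad\text{for all }r,r'\in I_L.
\end{equation}

\begin{lem}\label{lem_err}
There are numbers $\ve_L\to0$ such that, for $H\in\{S_L,H_L\}$,
\begin{equation}\label{err_pt}
|\Gamma_H(x,\xi)|\le\ve_L\big(1+\xi+\bs^2(\xi)\big),\qquad|R_H(\xi)|\le\ve_L+\bs(\xi)\one_{\{\xi\ge e^L\}},
\end{equation}
and, for every nonnegative process $\rho$,
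\begin{equation}\label{err}
\E\Big[\iint|\Gamma_H(x,\rho)|+\Big(\int_0^T\norm{R_H(\rho)}_1^2\Big)^{1/2}\Big]\le C\ve_L\,\cN(\rho).
\end{equation}
\end{lem}

\begin{proof}
We have $|H''|\sigma^2\le\sigma^2/(L\xi)\le cL^{-1}(1+\bs^2)$. On each of the two intervals in \eqref{HL}, $H''$ has one sign and $|H''|$ has integral one.

The lower interval contributes at most $\bs(e^{-L})$ to $|R_H|$, and at most $\sup_{(0,e^{-L}]}|\sigma\sigma'|$ to $|P_H|$. The first quantity tends to zero. So does the second, unless $\nabla\cdot F_2=0$, in which case $P_H$ does not appear in $\Gamma_H$.

The upper interval contributes only when $\xi\ge e^L$. It then contributes at most $\bs(\xi)$ to $|R_H|$. With $\xi'=\xi\wedge e^{2L}$, its contribution to $|P_H|$ is
\[
\frac1{2L}\Big|\int_{e^L}^{\xi'}\frac{(\sigma^2)'}{r}\dd r\Big|=\frac1{2L}\Big|\frac{\sigma^2(r)}{r}\Big|_{e^L}^{\xi'}+\int_{e^L}^{\xi'}\frac{\sigma^2}{r^2}\dd r\Big|\le\frac{\bs^2(\xi)}{L}.
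\]
This proves \eqref{err_pt}. We may assume that $\ve_L\ge e^{-L/2}$. The inequalities of Cauchy--Schwarz and Chebyshev then give $\norm{R_H(\rho)}_1\le\ve_L(1+\norm{\rho}_1^{1/2}\norm{\bs(\rho)}_2)$, and \eqref{err} follows.
\end{proof}

\begin{prop}\label{prop_stab}
Any two solutions at level $L$ satisfy
\[
\E\Big[\sup_t\norm{\rho^1_t-\rho^2_t}_1-\norm{\rho^1_0-\rho^2_0}_1\Big]\le\sum_{i=1}^2\big(\cD_L(\rho^i)+C\ve_L\,\cN(\rho^i)\big).
\]
\end{prop}

\begin{proof}
Write $S=S_L$, $h=h_L$, $u^i=S(\rho^i)$, and $w=u^1-u^2$. Let $J^i=a(x,\rho^i)\nabla u^i+b(x,\rho^i)$, and let $\gamma^i$ be given by \eqref{gamma}.

For $\delta\in(0,1)$ let $\eta\in C^2(\R)$ be even with $\eta(0)=0$, and such that $\eta''$ is, on $(0,\infty)$, a probability density supported in $(0,\delta)$ and bounded by $\delta/s$. Then
\[
|\eta'|\le1,\qquad|s|-\delta\le\eta(s)\le|s|,\qquad0\le|s|\eta''(s)\le\delta.
\]
Lemma~\ref{lem_ito} gives
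\begin{equation}\label{main_ito}
\int\eta(w)\Big|_0^t\le\int_0^t\!\!\int\eta''(w)\,\mathcal Q+\cM_t+\sum_{i=1}^2\Big(\iint|\Gamma_S(x,\rho^i)|+q^i_T(H_L'')\Big),
\end{equation}
where
\[
\mathcal Q=\tfrac12|\gamma^1-\gamma^2|^2-(J^1-J^2)\cdot\nabla w,\qquad\cM_t=-\sum_k\int_0^t\!\!\int\eta'(w)(\gamma^1_k-\gamma^2_k)\cdot\dd B^k.
\]

\textbf{The quadratic term.} Let $v^i$ be the point of $I_L$ nearest to $\rho^i$. Replacing $\rho^i$ by $v^i$ changes none of $u^i$, $J^i$, $\gamma^i$. The functions $a$, $b$, $\sigma'$, and $h\sigma$ are Lipschitz in $\xi\in I_L$, uniformly in $x$. Hence, with $X=|v^1-v^2|(1+|\nabla u^2|)$,
\[
\big|J^1-J^2-a(x,v^1)\nabla w\big|+\Big(\sum_k\big|\gamma^1_k-\gamma^2_k-f_k\sigma'(v^1)\nabla w\big|^2\Big)^{1/2}\le C_LX .
\]
In $\mathcal Q$ the two terms $\frac12F_1\sigma'(v^1)^2|\nabla w|^2$ cancel. Since $\min_{I_L}\Phi'>0$, Young's inequality and \eqref{holder} give
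\[
\mathcal Q\le-\Phi'(v^1)|\nabla w|^2+C_LX|\nabla w|+C_LX^2\le C_LX^2\le C_L|w|\big(1+|\nabla u^2|^2\big).
\]
Therefore $\eta''(w)\mathcal Q\le C_L\delta(1+|\nabla u^2|^2)$.

\textbf{The martingale term.} By the second expression in \eqref{gamma} and an integration by parts,
\begin{align*}
\int\eta'(w)(\gamma^1_k-\gamma^2_k)&=-\int\eta''(w)\big(\Sigma(\rho^1)-\Sigma(\rho^2)\big)f_k\nabla w\\
&\quad+\int\eta'(w)\big(R_S(\rho^1)-R_S(\rho^2)\big)\nabla f_k.
\end{align*}
Since $|\Sigma'|\le C_LS'$, we have $|\Sigma(\rho^1)-\Sigma(\rho^2)|\le C_L|w|$. So \eqref{BDG} and \eqref{err} give
\[
\E\sup_t|\cM_t|\le C_L\delta\Big(\E\iint|\nabla w|^2\Big)^{1/2}+C\ve_L\big(\cN(\rho^1)+\cN(\rho^2)\big).
\]

\textbf{Conclusion.} We have $|w_0|\le|\rho^1_0-\rho^2_0|$ and $|\rho^1-\rho^2|\le\eta(w)+\delta+H_L(\rho^1)+H_L(\rho^2)$. By \eqref{main_ito} and \eqref{err}, there is a random variable $Z\ge0$ with $\norm{\rho^1_t-\rho^2_t}_1\le\norm{\rho^1_0-\rho^2_0}_1+Z$ for all $t$ and
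\begin{equation}\label{Z}
\E Z\le\sum_{i=1}^2\Big(\cD_L(\rho^i)+C\ve_L\,\cN(\rho^i)+C_L\delta\,\E\iint\big(1+|\nabla u^i|^2\big)\Big).
\end{equation}
Now let $\delta\to0$.
\end{proof}

\begin{thm}\label{thm_unique}
Any two stochastic kinetic solutions of \eqref{cons} satisfy \eqref{contraction} almost surely.
\end{thm}

\begin{proof}
A stochastic kinetic solution $\rho$ is a solution at every level by Lemma~\ref{lem_trunc}. Properties (i) and (ii) and Assumption~\ref{a_coef} give $\cN(\rho)<\infty$. The random variable inside the expectation in Proposition~\ref{prop_stab} is nonnegative, so it suffices to show that $\cD_L(\rho)\to0$ as $L\to\infty$.

By Dini's theorem, $\sup_t\int(\rho_t-e^L)_+\to0$ almost surely. Hence, by \eqref{HL} and dominated convergence,
\begin{equation}\label{u1}
\E\sup_t\int H_L(\rho_t)\to0.
\end{equation}
Covering $[e^L,e^{2L})$ by unit intervals and using (v), we find that the negative part of $S_L''$ satisfies
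\begin{equation}\label{u2}
\E q_T\big((S_L'')_-\big)\le c\sup_{M\ge e^L-1}\E q_T(\one_{[M,M+1]})\to0.
\end{equation}
Finally, take expectations in \eqref{balance}. By \eqref{err}, \eqref{u1}, and conservation of mass,
\begin{equation}\label{u3}
\E q_T(S_L'')=\E\iint\Gamma_{S_L}(x,\rho)-\E\int S_L(\rho)\Big|_0^T\to0.
\end{equation}
Since $H_L''=S_L''+2(S_L'')_-$, this shows that $\cD_L(\rho)\to0$.
\end{proof}

\section{Existence of stochastic kinetic solutions}\label{sec_exist}

We solve a regularized equation in Section~\ref{sec_reg}, estimate its solution in Section~\ref{sec_apriori}, and pass to the limit in Section~\ref{sec_limit}.

\subsection{The regularized equation}\label{sec_reg}
For $n\in\N$, choose $\zeta_n\in C_c^\infty((\frac1{2n},2n);[0,1])$ equal to one on $[\frac1n,n]$, and let $\tau_n(\xi)=(\xi\vee\frac1{2n})\wedge2n$. Define on $\R$
\[
\sigma_n=\zeta_n\sigma,\qquad\nu_n=\zeta_n\nu,\qquad\Phi_n(\xi)=\int_0^\xi\Phi'(\tau_n(r))\dd r.
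\]
We write $R^n_H$, $P^n_H$, $\Gamma^n_H$ for the functions of Section~\ref{sec_kin} formed with $\sigma_n$.

\begin{prop}\label{prop_reg}
Equation \eqref{ito} with coefficients $\Phi_n,\sigma_n,\nu_n$ and initial datum $\rho_0\wedge n$ has a distributional solution $\rho^n\in L^2(\Omega\times[0,T];H^1(\TT^d))$ that is continuous and adapted in $L^2(\TT^d)$. It conserves mass, and $0\le\rho^n\le2n$. With
\[
q^n=\delta_0(\xi-\rho^n)\Phi_n'(\xi)|\nabla\rho^n|^2,
\]
the pair $(\rho^n,q^n)$ satisfies \eqref{kin}, and \eqref{balance} for every admissible $H$, both with the regularized coefficients.
\end{prop}

\begin{proof}
We drop the index $n$, on which all constants in this proof may depend. Let $\alpha=\min\Phi'>0$ and $\Lambda(\xi)=\int_0^\xi(\sigma')^2$. The equation reads $\dd u=\sA(u)\dd t-\sum_k\sB_k(u)\cdot\dd B^k$, where
\[
\sA(u)=\Delta\Big(\Phi(u)+\tfrac12F_1\Lambda(u)\Big)+\nabla\cdot\Big(\big(\tfrac12\sigma\sigma'-\Lambda\big)(u)F_2-\nu(u)\Big),\qquad\sB_k(u)=\nabla(\sigma(u)f_k).
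\]
The functions $\Phi,\Lambda,\sigma,\sigma\sigma',\nu$ are Lipschitz. Hence so are the maps $\sA\colon L^2\to H^{-2}$ and $\sB\colon L^2\to\ell^2(H^{-1})$. Norms of $\sB$ below include the sum over $k$.

\textbf{Monotonicity.} Fix $\kappa\ge1$; its value matters only in Section~\ref{sec_gen}. Equip $H^{-1}$ with the inner product $\langle y,z\rangle_*=\int y(\kappa-\Delta)^{-1}z$. Then
\[
\langle\Delta y,z\rangle_*=-\int yz+\kappa\langle y,z\rangle_*,\qquad\norm{\nabla y}_*\le\norm{y}_2,\qquad\norm{y}_*\le\kappa^{-1/2}\norm{y}_2.
\]
Let $u,v\in H^1$ and $z=u-v$. By \eqref{CS},
\[
\norm{\sB(u)-\sB(v)}_*^2\le\int F_1(\sigma(u)-\sigma(v))^2\le\int F_1(\Lambda(u)-\Lambda(v))z .
\]
The last integral appears with the opposite sign in $2\langle\sA(u)-\sA(v),z\rangle_*$. Therefore
\begin{equation}\label{mono}
\begin{aligned}
2\langle\sA(u)-\sA(v),z\rangle_*+\norm{\sB(u)-\sB(v)}_*^2&\le-2\alpha\norm z_2^2+C\norm z_2\norm z_*\\
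&\le-\alpha\norm z_2^2+C\norm z_*^2.
\end{aligned}
\end{equation}

\textbf{The Galerkin approximations.} Let $\Pi_N$ be the projection onto frequencies at most $N$. Let $u_N$ solve the finite-dimensional equation with the Lipschitz coefficients $\Pi_N\sA$, $\Pi_N\sB$ and the initial datum $\Pi_N(\rho_0\wedge n)$. For $u\in H^1$,
\begin{equation}\label{QV}
\sum_k|\sB_k(u)|^2=F_1\sigma'(u)^2|\nabla u|^2+2(\sigma\sigma')(u)F_2\cdot\nabla u+F_3\sigma^2(u),
\end{equation}
and hence $2\int u\sA(u)+\norm{\sB(u)}_2^2\le-\alpha\norm{\nabla u}_2^2+C$. It\^o's formula for $\norm{u_N}_2^2$ therefore gives
\begin{equation}\label{gal}
\sup_N\E\int_0^T\Big(\norm{u_N}_{H^1}^2+\norm{\sA(u_N)}_*^2+\norm{\sB(u_N)}_2^2\Big)<\infty.
\end{equation}
Let $N'>N$ and $z=u_{N'}-u_N$. The projections are orthogonal for $\langle\cdot,\cdot\rangle_*$, and $\norm{(1-\Pi_N)y}_*\le N^{-1}\norm y_2$. Thus
\begin{align*}
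\langle\Pi_{N'}\sA(u_{N'})-\Pi_N\sA(u_N),z\rangle_*&\le\langle\sA(u_{N'})-\sA(u_N),z\rangle_*+N^{-1}\norm{\sA(u_N)}_*\norm z_2,\\
\norm{\Pi_{N'}\sB(u_{N'})-\Pi_N\sB(u_N)}_*^2&\le\norm{\sB(u_{N'})-\sB(u_N)}_*^2+N^{-2}\norm{\sB(u_{N'})}_2^2.
\end{align*}
It\^o's formula for $\norm z_*^2$, \eqref{mono}, \eqref{gal}, and Gr\"onwall's inequality now give $\E\iint z^2\le C/N$.

So $u_N$ converges in $L^2(\Omega\times Q)$ to a predictable process $u$. This process lies in $L^2(\Omega\times[0,T];H^1)$ by \eqref{gal}, and it solves the equation by the Lipschitz continuity of $\sA$ and $\sB$. We now use the classical theorem \cite[Theorem~4.2.5]{LR}: an It\^o process in $L^2(\Omega\times[0,T];H^1)$ with initial value in $L^2(\Omega;L^2)$, drift in $L^2(\Omega\times[0,T];H^{-1})$, and noise coefficient in $L^2(\Omega\times Q;\ell^2)$ has a version that is continuous in $L^2$. This version of $u$ is $\rho^n$.

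\textbf{The remaining claims.} Apply Lemma~\ref{lem_ito} with $\mu=0$ and a smooth convex $\eta(\xi)\ge0$ that has bounded first and second derivatives and vanishes exactly on $[0,2n]$. All terms containing $\sigma$ or $\nu$ vanish, so $\int\eta(\rho^n_t)\le0$. That is, $0\le\rho^n\le2n$. Testing the equation with $1$ gives conservation of mass.

Lemma~\ref{lem_ito} with $\eta=\Psi$, together with \eqref{QV}, gives \eqref{kin}. Since $\rho^n$ is bounded, it does so for every $\psi$ that is smooth on $\TT^d\times[0,\infty)$. The proof of Lemma~\ref{lem_trunc} with $\varphi=1$ then gives \eqref{balance} for every admissible $H$.
\end{proof}

\subsection{A priori estimates}\label{sec_apriori}
For the rest of this section, Assumption~\ref{a_data} is in force. In cases (P) and (E) we set $y_n=\Theta(\tau_n(\rho^n))$.

\begin{prop}\label{prop_est}
For $0<M_1<M_2$ and $n>M_2\vee M_1^{-1}$,
\begin{equation}\label{band}
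\begin{aligned}
\E q^n_T(\one_{(M_1,M_2)})&\le(M_2-M_1)\,\E\int(\rho_0-M_1)_+\\
&\quad+c\,\E\iint\one_{\{\rho^n\ge M_1\}}\big(\sigma^2(M_1)+\sigma^2(\rho^n\wedge M_2)\big).
\end{aligned}
\end{equation}
In cases \emph{(P)} and \emph{(E)} respectively,
\begin{align}
\sup_t\E\norm{\rho^n_t}_p^p+\E\int_0^T\norm{y_n}_{H^1}^2&\le c\,\E\norm{\rho_0}_p^p+c(1+T)\,\E(1+\norm{\rho_0}_1)^\ell,\label{estP}\\
\E\sup_t\norm{\Psi_\Phi(\rho^n_t)}_1+\E\int_0^T\norm{y_n}_{H^1}^2&\le c\,\E\norm{\Psi_\Phi(\rho_0)}_1+c(1+T)\,\E(1+\norm{\rho_0}_1)^\ell.\label{estE}
\end{align}
In all three cases, $\cN(\rho^n)+\E\iint|\nu(\rho^n)|$ is bounded in $n$.
\end{prop}

\begin{proof}
For \eqref{band}, take expectations in \eqref{balance} with $H''=\one_{[M_1,M_2)}$ and $H(0)=H'(0)=0$. Here $0\le H\le(M_2-M_1)(\xi-M_1)_+$ and $2P^n_H=\one_{\{\xi\ge M_1\}}(\sigma^2(\xi\wedge M_2)-\sigma^2(M_1))$.

In cases (P) and (E), the function $\Theta$ is increasing and $\Theta^2\le c(1+\xi)^\ell$. In case (P) this follows from the Cauchy--Schwarz bound $\Theta^2\le\xi^{p-1}\Phi$. Since $\rho^n\le2n$, we obtain $\Theta^2(\rho^n)\le y_n^2\le c(1+\rho^n)^\ell$.

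For each $\epsilon>0$ there is $c_\epsilon$ such that $\norm y_2^2\le\epsilon\norm{\nabla y}_2^2+c_\epsilon(\int|y|^{2/\ell})^\ell$ for all $y\in H^1$. Otherwise, there would be a sequence of unit vectors in $L^2$ that is bounded in $H^1$ and tends to zero in measure, contradicting Rellich's theorem. Thus
\begin{equation}\label{interp}
\int(1+\rho^n+y_n^2)\le\epsilon\norm{\nabla y_n}_2^2+c_\epsilon(1+\norm{\rho^n}_1)^\ell .
\end{equation}

\textbf{Case (P).} Take $H=\xi^p/(p(p-1))$, so that $q^n_t(H'')\ge\int_0^t\norm{\nabla y_n}_2^2$. Integration by parts gives
\[
P^n_H(\xi)=\tfrac12\xi^{p-2}\sigma_n^2(\xi)-\tfrac{p-2}2\int_0^\xi r^{p-3}\sigma_n^2\dd r .
\]
If $\nabla\cdot F_2\ne0$, the same identity holds for $\sigma$, and $\sigma_n^2\le\sigma^2$ yields $|P^n_H|\le\xi^{p-2}\sigma^2+|\int_0^\xi r^{p-2}\sigma\sigma'|$. In either case $|\Gamma^n_H|\le c(1+\xi+\Theta^2)$. Taking expectations in \eqref{balance}, and using \eqref{interp} with $\epsilon$ small and conservation of mass, we obtain \eqref{estP}.

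\textbf{Case (E).} Take $H(\xi)=\int_0^\xi\log\Phi(\tau_n(r))\dd r$. Then $|H-\Psi_\Phi|\le c$ on $[0,2n]$, and $q^n_t(H'')=4\int_0^t\norm{\nabla y_n}_2^2$. Since $\sigma_n^2\le c\Phi$ and $\nabla\cdot F_2=0$,
\[
|\Gamma^n_H|\le c\Phi'\le c(1+\xi+\Theta^2),\qquad|R^n_H|\le c\int_0^\xi\Phi'\Phi^{-1/2}\le c\Theta.
\]
By \eqref{BDG}, the supremum of the martingale in \eqref{balance} has expectation at most $c(1+\E\iint y_n^2)$. The function $\Psi_\Phi$ is convex and vanishes at zero, so $\Psi_\Phi\ge-c(1+\xi)$ and $\Psi_\Phi(\rho_0\wedge n)\le|\Psi_\Phi(\rho_0)|$. Taking the supremum in time in \eqref{balance} and using \eqref{interp} proves \eqref{estE}. Its right side is finite because $|\Psi_\Phi|\le c(1+\xi+\xi\log_+\xi)$.

The last claim follows because $\bs^2+|\nu|$ is bounded by $c(1+\xi+\Theta^2)$ in cases (P) and (E), and by $c(1+\xi)$ in case (L).
\end{proof}

\subsection{Passage to the limit}\label{sec_limit}

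\begin{thm}\label{thm_exist}
The sequence $\rho^n$ converges in $L^1(\Omega;C([0,T];L^1(\TT^d)))$ to a stochastic kinetic solution $\rho$ of \eqref{cons} with initial datum $\rho_0$. The solution satisfies \eqref{band}, and \eqref{estP} in case \emph{(P)} or \eqref{estE} in case \emph{(E)}, with $\rho,q,\Theta(\rho)$ in place of $\rho^n,q^n,y_n$.
\end{thm}

\begin{proof}
\textbf{Convergence of the solutions.} If $n>e^{2L}$, then $\Phi_n',\sigma_n,\nu_n$ coincide with $\Phi',\sigma,\nu$ near $I_L$. Hence $(\rho^n,q^n)$ is a solution at level $L$ of the original equation, and it satisfies \eqref{balance} for $H=H_L$ with the original coefficients. By \eqref{HL}, \eqref{BDG}, and \eqref{err},
\[
\cD_L(\rho^n)\le2e^{-L}+2\,\E\int(\rho_0-e^L)_++C\ve_L\,\cN(\rho^n).
\]
Proposition~\ref{prop_est} therefore gives
\begin{equation}\label{unif}
\lim_{L\to\infty}\sup_{n>e^{2L}}\cD_L(\rho^n)=0.
\end{equation}
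By Proposition~\ref{prop_stab}, the sequence $\rho^n$ is Cauchy in $L^1(\Omega;C([0,T];L^1))$.

The limit $\rho$ is nonnegative, continuous, and adapted, starts from $\rho_0$, and satisfies (i). Pass to a subsequence that converges almost surely in $C([0,T];L^1)$ and almost everywhere on $\Omega\times Q$. Fatou's lemma gives (ii). The right side of \eqref{band} is bounded in $n$, so weak lower semicontinuity gives (iii). Since $y_n\to\Theta(\rho)$ almost everywhere, \eqref{estP} and \eqref{estE} pass to the limit in the same way.

\textbf{Convergence of the equation.} Fix $\psi\in C_c^\infty(\TT^d\times(0,\infty))$. For large $n$, the pair $(\rho^n,q^n)$ satisfies \eqref{kin} with the original coefficients. In \eqref{kin}, the gradient of the solution appears only in integrals of the form
\[
\int V(x,\rho)\cdot\nabla\rho=-\int\!\!\int_0^{\rho(x)}\nabla_x\cdot V(x,\xi)\dd\xi\dd x.
\]
The field $V$ is one of $a\nabla_x\psi$, $\sigma\sigma'\partial_\xi\psi F_2$, $\psi\nu'$, or $\psi\sigma'f_k$ times a coordinate vector. Each of these has compact support in $\xi$ and bounded divergence in $x$; for the last family, the divergence is bounded in $\ell^2$ over $k$.

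After this rewriting, every spatial integrand in \eqref{kin} is a bounded function of $(x,\rho)$ that is continuous in $\rho$. By dominated convergence and the Burkholder--Davis--Gundy inequality, each term other than $q^n_t(\partial_\xi\psi)$ converges in $L^1(\Omega;C([0,T]))$ to the corresponding term for $\rho$. Consequently, $q^n_t(\partial_\xi\psi)$ converges in that space as well.

\textbf{The kinetic measure.} Let $\theta\in C_c^\infty(\TT^d\times(0,\infty))$ and let $L$ be large. Choose a smooth $\tilde h$ equal to one on $[0,e^L]$ and to zero on $[e^{2L},\infty)$, with $|\tilde h'|\le2H_L''$. Then $\psi=\tilde h\int_0^\xi\theta$ is a test function, and $|\partial_\xi\psi-\theta|\le c_\theta H_L''$. By the previous step and \eqref{unif}, the process $q^n_t(\theta)$ is Cauchy in $L^1(\Omega;C([0,T]))$.

Apply this to a countable family of $\theta$ that is uniformly dense among the continuous functions supported in $\TT^d\times[K^{-1},K]$, for each $K$. Along a diagonal subsequence, almost surely, the measures $q^n$ are locally bounded and $q^n_t(\theta)$ converges uniformly in $t$ for every $\theta\in C_c(\TT^d\times(0,\infty))$. Any vague limit point $q$ satisfies $q_t(\theta)=\lim q^n_t(\theta)$ at $t=T$ and at all times not charged by $q$, and hence at all times by right-continuity. These values determine $q$. Thus $q^n\to q$ vaguely, each $q_t(\theta)$ is continuous and adapted, and $(\rho,q)$ satisfies (vi).

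For (iv), fix an outcome for which these convergences hold. The gradients of $(\rho^n\wedge K)\vee K^{-1}$ are then bounded in $L^2(Q)$, so they converge weakly to the gradient of $(\rho\wedge K)\vee K^{-1}$. For nonnegative $\theta\in C_c(\TT^d\times(0,\infty)\times[0,T])$, the functions $(\theta\Phi')^{1/2}(x,\rho^n,t)$ converge boundedly in measure. Weak lower semicontinuity now gives
\[
\iint(\theta\Phi')(x,\rho,t)|\nabla\rho|^2\le\lim_{n\to\infty}\int\theta\dd q^n=\int\theta\dd q.
\]

Finally, \eqref{band} passes to the limit. Its left side is the expected measure of an open set, and the last integrand is a bounded, upper semicontinuous function of $\rho^n$. Taking $(M_1,M_2)=(M-1,M+2)$, we obtain
\[
\E q_T(\one_{[M,M+1]})\le c\,\E\int(\rho_0-M+1)_++c\,\E\iint\one_{\{\rho\ge M-1\}}\bs^2(\rho)\to0,
\]
which is (v).
\end{proof}

\begin{remark}\label{rem_band}
By (iv), estimate \eqref{band} bounds $\E\iint\one_{\{M_1<\rho<M_2\}}\Phi'(\rho)|\nabla\rho|^2$. The corresponding bound in \cite[Proposition~5.9]{FG} is printed without the factor $M_2-M_1$ and the term $\sigma^2(M_1)$, although the computation given there produces both. In \eqref{estE} we use $|\Psi_\Phi|$, which differs from $\Psi_\Phi$ by at most $c(1+\xi)$.
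\end{remark}

\section{The non-conservative equation}\label{sec_gen}

We now treat \eqref{gen}. The two additional terms are handled by the Gr\"onwall argument of Lemma~\ref{lem_gron}. We write $\omega(s)=s^{1/2}+s$.

\begin{assumption}\label{a_gen}
The noise $\xi^G=\sum_kg_kW^k$ is defined by continuous functions $g_k$, with $G_1=\sum_kg_k^2$ continuous, and by real $(\F_t)$-Brownian motions $W^k$ that are independent of each other and of the $B^k$. We have $\lambda(0)=\phi(0)=0$, the function $\lambda$ is Lipschitz, and $|\phi(r)-\phi(r')|\le c\,\omega(|r-r'|)$.
\end{assumption}

\begin{assumption}\label{a_gen_data}
In case (E), we have $\phi^2(1+\log^2\Phi+\Phi'/\Phi)+|\lambda\log\Phi|\le c(1+\xi+\Phi)$. In case (L), we have $\phi^2\le c(1+\xi)$.
\end{assumption}

\begin{definition}[{\cite[Definition~6.2]{FG}}]
A \emph{stochastic kinetic solution} of \eqref{gen} is defined as in Definition~\ref{def_sol}, with three changes. Property (i) becomes $\E\norm{\rho_t}_1=\E\norm{\rho_0}_1+\E\int_0^t\!\int\lambda(\rho)$ for all $t$. Property (ii) also requires $\phi(\rho)\in L^2(\Omega\times Q)$. The right side of \eqref{kin} is increased by
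\[
\int_0^t\!\!\int\Big(\psi\lambda(\rho)+\tfrac12G_1\phi^2(\rho)\partial_\xi\psi\Big)+\int_0^t\!\!\int\psi\phi(\rho)\dd\xi^G.
\]
\end{definition}

From now on, Assumption~\ref{a_gen} is in force, and $\Gamma_H$ includes the additional term $\frac12G_1H''\phi^2$. Then \eqref{trunc} holds with $(S'\lambda)(\rho)\dd t+(S'\phi)(\rho)\dd\xi^G$ added to its right side, and \eqref{balance} holds with the integrals of the corresponding terms added. We define solutions at level $L$ accordingly. Lemma~\ref{lem_err} remains true because $H_L''\phi^2\le c(1+\xi)/L$.

\begin{lem}\label{lem_gron}
Let $Y\ge0$ be continuous and adapted with $\E\sup_tY_t<\infty$, and let $Z\ge0$ be a random variable. Let $\cM$ be a continuous local martingale starting from zero such that
\[
Y_t\le Z+c\int_0^tY+\cM_t\qquad\text{and}\qquad\dd\langle\cM\rangle\le c\,\omega(Y)^2\dd t.
\]
Then $\E Y_t\le e^{ct}\E Z$ and $\E\sup_tY_t\le c'e^{c'T}\omega(\E Z)$, where $c'$ depends only on $c$.
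\end{lem}

\begin{proof}
Since $\E\langle\cM\rangle_T^{1/2}<\infty$, the process $\cM$ is a martingale, and Gr\"onwall's inequality gives the first bound. By the Burkholder--Davis--Gundy and Young inequalities,
\[
\E\sup_t|\cM_t|\le\tfrac12\E\sup_tY_t+c'\omega\Big(\E\int_0^TY\Big).
\]
Together with the first bound, this gives the second.
\end{proof}

\begin{prop}\label{prop_gen_stab}
For $i=1,2$, let $\rho^i$ be a solution at level $L$ of \eqref{gen} with $\phi$ replaced by a continuous function $\phi^i$. Assume that $\cN(\rho^i)<\infty$, that $|\phi^i|\le|\phi|$, and that $|\phi^i-\phi|\le\epsilon\le1$ on $I_L$. Then, for every $\delta\in(0,1)$, the process $Y=\norm{\rho^1-\rho^2}_1$ satisfies the hypotheses of Lemma~\ref{lem_gron} with $c$ independent of $T,L,\delta,\epsilon$, and with $\E Z$ at most $\E Y_0+C_\delta\epsilon$ plus the right side of \eqref{Z}.
\end{prop}

\begin{proof}
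Write $h=h_L$. For $0<r<r'$ we have $|h(r)-h(r')|\le1\wedge\frac{r'-r}r$, $|\lambda(r)|\le cr$, and $|\phi(r)|\le c\,\omega(r)$. Hence, uniformly in $L$,
\begin{equation}\label{g1}
|(h\lambda)(r)-(h\lambda)(r')|\le c|r-r'|,\qquad|(h\phi)(r)-(h\phi)(r')|\le c\,\omega(|r-r'|).
\end{equation}
On any interval, $h$ attains its minimum at an endpoint. So $(h(r)\wedge h(r'))|r-r'|\le|S_L(r)-S_L(r')|$. Together with \eqref{holder}, this gives, for $r,r'\in I_L$,
\begin{equation}\label{g2}
\begin{aligned}
|(h\phi)(r)-(h\phi)(r')|^2&\le2\big(h(r)\wedge h(r')\big)^2|\phi(r)-\phi(r')|^2+C_L|r-r'|^2\\
&\le C_L|S_L(r)-S_L(r')|.
\end{aligned}
\end{equation}
The outer inequality extends to all $r,r'\ge0$ by projecting onto $I_L$.

Now repeat the proof of Proposition~\ref{prop_stab}. Three new terms appear in \eqref{main_ito}.
\begin{enumerate}[(a)]
\item The drift containing $\lambda$ is at most $c\int_0^tY$, by \eqref{g1}.
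\item The new It\^o correction has the integrand $\frac12G_1\eta''(w)|(h\phi^1)(\rho^1)-(h\phi^2)(\rho^2)|^2$. By \eqref{g2}, this is at most $C_L\delta+C_\delta\epsilon^2$.
\item The new stochastic integral is the sum of
\[
\cM_t=\int_0^t\!\!\int\eta'(w)\big((h\phi)(\rho^1)-(h\phi)(\rho^2)\big)\dd\xi^G
\]
and a martingale whose supremum has expectation at most $C\epsilon$. By \eqref{g1} and Jensen's inequality, $\dd\langle\cM\rangle\le c\,\omega(Y)^2\dd t$.
\end{enumerate}
We collect in $Z$ the initial value $Y_0$ and all terms other than $c\int_0^tY$ and this $\cM$.
\end{proof}

\begin{thm}\label{thm_gen_unique}
Any two stochastic kinetic solutions of \eqref{gen} satisfy \eqref{gen_stab}.
\end{thm}

\begin{proof}
Let $\rho$ be a solution. The proof of \eqref{u2} is unchanged. In \eqref{balance} for $H=S_L$, bound $-q_t(S_L'')$ by $q_T((S_L'')_-)$, and bound the other terms using \eqref{err_pt} and the square integrability of $\bs(\rho)$ and $\phi(\rho)$. This shows that $\E\sup_t\int S_L(\rho_t)$ is bounded as $L\to\infty$. By Fatou's lemma, $\cN(\rho)<\infty$.

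The proof of \eqref{u1} now applies. The right side of \eqref{u3} acquires the term $\E\iint(h_L\lambda)(\rho)$, which tends to $\E\iint\lambda(\rho)$. So $\E q_T(S_L'')\to0$ by the modified property (i). Thus $\cD_L(\rho)\to0$. Apply Proposition~\ref{prop_gen_stab} with $\epsilon=0$ and Lemma~\ref{lem_gron}, and let $\delta\to0$ and then $L\to\infty$.
\end{proof}

\begin{thm}\label{thm_gen_exist}
Under Assumptions~\ref{a_data} and \ref{a_gen_data}, equation \eqref{gen} has a stochastic kinetic solution with initial datum $\rho_0$. It satisfies \eqref{estP} in case \emph{(P)} and \eqref{estE} in case \emph{(E)}, with $\rho,\Theta(\rho)$ in place of $\rho^n,y_n$ and with the right side multiplied by $e^{cT}$. Moreover,
\begin{equation}\label{mass}
\E\sup_t\norm{\rho_t}_1\le ce^{cT}\omega(\E\norm{\rho_0}_1).
\end{equation}
\end{thm}

\begin{proof}
\textbf{The regularized equation.} Let $\tilde\phi$ be a Lipschitz function within $\frac1n$ of $\phi$ on $[0,2n]$, and set
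\[
\lambda_n=\zeta_n\lambda,\qquad\phi_n=\zeta_n\operatorname{sgn}(\tilde\phi)\big(|\tilde\phi|-\tfrac1n\big)_+.
\]
These functions are Lipschitz and supported in $[\frac1{2n},2n]$. Also $|\phi_n|\le|\phi|$, and $|\phi_n-\phi|\le\frac2n$ on $[\frac1n,n]$.

The new terms add at most $C_n\norm z_2\norm z_*+C_n\kappa^{-1}\norm z_2^2$ to the left side of \eqref{mono}, with $C_n$ independent of $\kappa$. For large $\kappa$, the inequality therefore holds with $\alpha/2$ in place of its final $\alpha$. In the proof of \eqref{gal} they add at most $C_n(1+\norm u_2^2)$, and they vanish in the proof that $0\le\rho^n\le2n$. So Proposition~\ref{prop_reg} holds, except that $X=\norm{\rho^n}_1$ now satisfies
\[
\dd X=\int\lambda_n(\rho^n)\dd t+\int\phi_n(\rho^n)\dd\xi^G.
\]
The drift is at most $cX$ in absolute value, and $\dd\langle X\rangle\le c(1+X)^2\dd t$. It\^o's formula and Lemma~\ref{lem_gron} for $Y=(1+X)^\ell$ give
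\begin{equation}\label{moments}
\E\sup_t(1+X_t)^\ell\le ce^{cT}\E(1+\norm{\rho_0}_1)^\ell.
\end{equation}

\textbf{A priori estimates.} Repeat the proof of Proposition~\ref{prop_est}, using \eqref{moments} in place of conservation of mass. In case (P), the new drift terms in \eqref{balance} are at most $c(1+\xi^p)$, and we apply Gr\"onwall's inequality. In case (E), the new drift terms and $|H'\phi_n|^2$ are at most $c(1+\xi+\Theta^2)$, so they are absorbed by \eqref{interp} as before.

This proves \eqref{estP} and \eqref{estE} with the additional factor $e^{cT}$. In all three cases it follows that $\cN(\rho^n)+\E\iint(|\nu|+\phi^2)(\rho^n)$ is bounded in $n$. The right side of \eqref{band} acquires the term
\begin{equation}\label{band2}
c\,\E\iint\Big((M_2-M_1)\rho^n\one_{\{\rho^n\ge M_1\}}+\phi^2(\rho^n)\one_{\{M_1\le\rho^n\le M_2\}}\Big).
\end{equation}
In particular, $\E\iint|\nabla S_L(\rho^n)|^2$ remains bounded as $n\to\infty$ for each $L$.

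\textbf{Convergence.} Since $\xi H_L'-H_L=\int_1^\xi rH_L''\dd r$, we have $\xi|H_L'|\le H_L+(1+\xi)/L$. Since $|H_L'|\le1$, we also have
\[
|H_L'\lambda_n|\le c\,\xi|H_L'|,\qquad|H_L'\phi_n|\le c\,\omega(\xi|H_L'|).
\]
For $n>e^{2L}$, identity \eqref{balance} therefore shows that Lemma~\ref{lem_gron} applies to
\[
Y_t=\int H_L(\rho^n_t)+q^n_t(H_L'')+\frac{1+X_t}{L},
\]
with $\cM_t=\int_0^t\!\int(H_L'\phi_n)(\rho^n)\dd\xi^G$. By \eqref{HL}, \eqref{BDG}, and \eqref{err}, we may take
\[
\E Z\le\E\int(\rho_0-e^L)_++C(\ve_L+L^{-1})\cN(\rho^n).
\]
This proves \eqref{unif}. Apply Proposition~\ref{prop_gen_stab} and Lemma~\ref{lem_gron} to $\rho^n$ and $\rho^{n'}$ with $\epsilon=2/(n\wedge n')$. Letting $n,n'\to\infty$, then $\delta\to0$, and then $L\to\infty$, we see that $\rho^n$ is Cauchy in $L^1(\Omega;C([0,T];L^1))$.

The limit is identified as in Theorem~\ref{thm_exist}. The new terms in \eqref{kin} contain no gradient, and they converge because $\phi_n\to\phi$ and $\lambda_n\to\lambda$ uniformly on the support of $\psi$. The modified property (i) follows from $\lambda_n(\rho^n)\to\lambda(\rho)$ in $L^1(\Omega\times Q)$. Fatou's lemma gives $\phi(\rho)\in L^2(\Omega\times Q)$. The upper limit of \eqref{band2} is at most the same expression for $\rho$, which tends to zero for $(M_1,M_2)=(M-1,M+2)$ as $M\to\infty$. This gives (v). Finally, \eqref{mass} is \eqref{gen_stab} with $\rho^2=0$.
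\end{proof}

\begin{remark}\label{rem_mass}
In \cite[Proposition~6.10]{FG}, estimate \eqref{mass} is printed with a right side that is linear in $\E\norm{\rho_0}_1$. This cannot hold with a constant independent of $\rho_0$. For $\sigma=\lambda=0$, $\phi(\xi)=\sqrt\xi$, and $\xi^G=W^1$, spatially constant solutions are Feller diffusions. Started from a small value $x$, such a diffusion has an expected maximum of order $x\log(1/x)$.
\end{remark}

\end{document}
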